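\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of periodic solutions to the\\ Cahn--Hilliard--Willmore equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Malchiodi, Mandel and Rizzi proved that the equation $(-\Delta+W''(u))(-\Delta u+W'(u))=0$, with $W(u)=\frac14(1-u^2)^2$, has solutions in the plane which tend uniformly to $\pm1$ as $x_2\to\pm\infty$, vanish near a Willmore curve of large period $T$, and satisfy $\partial_{x_2}u\ge -CT^{-3}$. We give a short, self-contained proof of their full theorem. The linearized operator is inverted by a duality argument, with no Lyapunov--Schmidt reduction. A single conservation law yields both the Willmore equation and the bound on $\partial_{x_2}u$, so that no higher-order correction has to be computed.
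\end{abstract}

\tableofcontents

\section{Introduction}

Equations of Cahn--Hilliard type describe mixtures whose two phases are separated by a thin layer. When the layer is thin compared with its radius of curvature, its shape is governed by a geometric problem. This paper concerns a fourth-order model for which that problem is the Willmore equation, and its purpose is to simplify the construction of wavy layers given by Malchiodi, Mandel and Rizzi in \cite{MMR}.

The second-order model is the Allen--Cahn equation $\mu(u)=0$, where
$$
\mu(u):=-\Delta u+W'(u),\qquad W(u)=\tfrac14(1-u^2)^2 .
$$
Its energy approximates the perimeter \cite{MM}, and its entire solutions are rather rigid. In particular, a bounded solution in $\R^n$ which tends to $\pm1$ as $x_n\to\pm\infty$, uniformly in the other variables, depends on $x_n$ alone. This is \emph{Gibbons' conjecture}, proved in \cite{BBG}, \cite{BHM}, \cite{Fa}.

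The equation we study is
\begin{equation}\label{eq:CH}
F(u):=\big(-\Delta+W''(u)\big)\mu(u)=0 ,
\end{equation}
the Euler--Lagrange equation of $\frac12\int\mu(u)^2$. After scaling, this functional approximates the Willmore energy of the interface, see \cite{BP}, \cite{RS}, \cite{NT}. Rizzi \cite{Ri} found solutions near the Clifford torus, up to a Lagrange multiplier. In the plane the critical points of the Willmore energy, or \emph{Willmore curves}, are the curves whose curvature satisfies
\begin{equation}\label{eq:Will}
k''+\tfrac12k^3=0 .
\end{equation}
The main result of \cite{MMR} produces solutions modelled on these curves, and shows that Gibbons' conjecture fails for \eqref{eq:CH}.

\begin{theorem}[\cite{MMR}]\label{t:main}
There are constants $T_0,c,C_0>0$ with the following property. For every $T>T_0$ there exist a planar Willmore curve $\gamma_T$, of period $T$ in arc length and with $L:=(\gamma_T)_1(T)-(\gamma_T)_1(0)>0$, and a smooth solution $u_T$ of \eqref{eq:CH} in $\R^2$, such that:
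\begin{itemize}
\item[(i)] $u_T(x_1,x_2)\to\pm1$ as $x_2\to\pm\infty$, uniformly in $x_1$;
\item[(ii)] the Hausdorff distance between $\gamma_T$ and $\{u_T=0\}$ is less than $c/T$;
\item[(iii)] $u_T$ is $L$-periodic in $x_1$, and more precisely
\begin{equation}\label{eq:symm}
u_T(x_1,x_2)=-u_T(-x_1,-x_2)=-u_T(x_1+L/2,-x_2);
\end{equation}
\item[(iv)] $\partial_{x_2}u_T\ge -C_0T^{-3}$ in $\R^2$.
\end{itemize}
\end{theorem}

The proof in \cite{MMR}, the only one we know of, is an infinite-dimensional Lyapunov--Schmidt reduction. It uses smoothing operators, a gluing procedure in weighted H\"older spaces and three nested fixed point arguments. For (iv), the equation is expanded explicitly to fifth order in $1/T$, and the resulting linearized Willmore equation is solved by hypergeometric series.

We use one contraction in $H^4$, around an approximate solution of high order. The corrections in this approximation are never computed: we only need their homogeneity and parity as polynomials in the curvature and its derivatives. Two observations make this possible.

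First, $F(u)\nabla u$ is a divergence, and the corresponding flux across the layer is a vector $\Phi$ attached to each point of the interface. Its leading term gives \eqref{eq:Will}. Moreover, up to small errors, $\Phi$ is a constant horizontal vector whose component along the unit tangent $\tau$ is a positive multiple of $k^2$. Hence the horizontal component of $\tau$ is almost non-negative, and this gives (iv).

Second, the approximate solution is defined for every curve, so it can be differentiated with respect to the curve. This produces functions on which $F'$ acts as the linearized Willmore operator. Since $F'$ is self-adjoint, they can be used as test functions, and a crude description of the near-kernel of $F'$ is then enough to invert it.

Several ingredients come from earlier work. The symmetry class, and the use of similarities to prove non-degeneracy in Proposition \ref{p:J}, are taken from \cite{MMR}. Compensating for a large inverse by a very accurate approximation is a classical scheme: see \cite{dMS}, \cite{ABC} for evolution problems and \cite{MaMo}, \cite{MMW} for elliptic ones. The splitting along the derivative of the one-dimensional profile in Subsection \ref{ss:inv} goes back to \cite{dMS} and \cite{Ch}. For the gradient flow associated with \eqref{eq:CH}, formal expansions are in \cite{LM}. Fei and Liu \cite{FL} constructed approximations of any order for this flow and bounded the spectrum of $F'$ from below; we need instead to keep the spectrum away from zero. The conservation law is Noether's. It is an analogue of Gui's Hamiltonian identity \cite{Gui}, and a diffuse version of the conserved force of elastic curves and membranes \cite{LS}, \cite{CG}. No result of these papers is assumed below.

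In Section \ref{s:curves} we describe the Willmore curve and prove its non-degeneracy. Section \ref{s:approx} contains the approximate solution and the conservation law. In Section \ref{s:fix} we deduce Theorem \ref{t:main} from a linear estimate, which is proved in Section \ref{s:lin}.

\section{Planar Willmore curves}\label{s:curves}

For a curve $\Gamma=\Gamma(\sigma)$ we denote by $s$ the arc length, by $\tau$ the unit tangent, by $\nu=(-\tau_2,\tau_1)$ the normal and by $k$ the curvature. Along a curve, primes denote derivatives in $s$, so that $\tau'=k\nu$ and $\nu'=-k\tau$.

\subsection{The periodic curve}

Let $\kappa$ solve \eqref{eq:Will} with $\kappa(0)=0$ and $\kappa'(0)=-1$. Then $\kappa$ is odd, and $(\kappa,\kappa')$ runs along the oval $(\kappa')^2+\kappa^4/4=1$. Hence $\kappa$ has a minimal period $\bar T$, and $\kappa(\sigma+\bar T/2)=-\kappa(\sigma)$. It follows that $\kappa'=0$ and $\kappa^2=2$ at $\bar T/4$. Set
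$$
\gamma(\sigma):=\Big(\frac12\int_0^\sigma\kappa^2,\ -\kappa(\sigma)\Big),\qquad \ell:=\gamma_1(\bar T)>0 .
$$
Then $\tau_\gamma=\gamma'=(\kappa^2/2,-\kappa')$ is a unit vector, $\nu_\gamma=(\kappa',\kappa^2/2)$ and $\gamma''=\kappa\nu_\gamma$. So $\gamma$ is a Willmore curve. Since $\gamma_1$ is strictly increasing, $\gamma$ is embedded and divides the plane into an upper and a lower region, with $\nu_\gamma$ pointing into the upper one. The curve in Theorem \ref{t:main} is
$$
\gamma_T:=\eps^{-1}\gamma(\eps\,\cdot),\qquad \eps:=\bar T/T,\qquad L=\ell/\eps .
$$

We call a smooth curve $\Gamma:\R\to\R^2$ \emph{admissible} if it lies in a fixed small open $C^2$-neighbourhood of $\gamma$ and has the same symmetries:
$$
\Gamma(-\sigma)=-\Gamma(\sigma),\qquad \Gamma(\sigma+\bar T/2)=\big(\Gamma_1(\sigma)+\ell/2,\,-\Gamma_2(\sigma)\big).
$$
The curvature of such a curve belongs to
$$
X:=\{\phi\in C^\infty(\R):\ \phi(-\sigma)=\phi(\sigma+\bar T/2)=-\phi(\sigma)\},
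$$
and $\Gamma+r\phi\nu$ is again admissible for $\phi\in X$ and small $r$. Norms of functions of $\sigma$ are taken on $\R/\bar T\Z$.

\subsection{The linearized equation}

Let $J\phi$ be the derivative at $r=0$ of $k''+\frac12k^3$, computed on $\gamma+r\phi\nu_\gamma$. The variation of $k$ is $\phi''+\kappa^2\phi$. Hence $J$ is $d^4/d\sigma^4$ plus lower-order terms with smooth periodic coefficients. By symmetry it maps $X$ to $X$.

\begin{proposition}\label{p:J}
The operator $J:X\to X$ is bijective, and $\|\phi\|_{H^{m+4}}\le C_m\|J\phi\|_{H^m}$ for all $\phi\in X$ and $m\ge0$.
\end{proposition}

\begin{proof}
Translations, rotations, dilations and reparametrizations preserve \eqref{eq:Will}. Therefore $J$ annihilates the normal components of their generators,
$$
\phi=e\cdot\nu_\gamma+\gamma\cdot(\alpha\tau_\gamma+\beta\nu_\gamma),\qquad e\in\R^2,\quad\alpha,\beta\in\R .
$$
Suppose that such a $\phi$ lies in $X$. Since $\phi(\cdot+\bar T)-\phi=\ell(\alpha\kappa^2/2+\beta\kappa')$, we have $\alpha=\beta=0$. Then $\phi=e\cdot(\kappa',\kappa^2/2)$ is both even and odd, so $e=0$. In particular the functions above form a space of dimension four. They are thus all the solutions of $J\phi=0$ on $\R$, and $J$ is injective on $X$.

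Functions in $X$ have mean zero, so $d^4/d\sigma^4$ is an isomorphism between the closures of $X$ in $H^{m+4}$ and in $H^m$. As $J$ is a compact perturbation of it, the Fredholm alternative gives the result.
\end{proof}

\section{Approximate solutions}\label{s:approx}

In this section we attach a function $v_\Gamma$ to every admissible curve $\Gamma$, and then choose $\Gamma$ so that $F(v_\Gamma)=O(\eps^9)$. Throughout, $\eps$ is small. Constants do not depend on $\eps$, nor on $\Gamma$ as long as $\Gamma-\gamma$ stays bounded in each $C^j$.

\subsection{Fermi coordinates}

The formula
\begin{equation}\label{eq:Fermi}
x=\eps^{-1}\Gamma(\sigma)+t\,\nu(\sigma),\qquad |t|<\eps^{-1/2},
\end{equation}
defines coordinates in a neighbourhood of $\eps^{-1}\Gamma$, which we call the \emph{tube}. With $h:=1-\eps tk$ and $D:=\eps h^{-1}\partial_s$, we have
$$
\nabla=\nu\,\partial_t+\tau D,\qquad \Delta=\partial_t^2-\eps kh^{-1}\partial_t+D^2,\qquad dx=\eps^{-1}h\,ds\,dt .
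$$
We call a function \emph{symmetric} if it satisfies \eqref{eq:symm}. In the tube, this means that it is odd under $(\sigma,t)\mapsto(-\sigma,-t)$ and under $(\sigma,t)\mapsto(\sigma+\bar T/2,-t)$. The operators $\mu$ and $F$ preserve this property.

\subsection{The expansion along an arbitrary curve}

Let $q(t):=\tanh(t/\sqrt2)$, so that $q''=W'(q)$ and $q'$ is comparable to $e^{-\sqrt2|t|}$. Set
$$
L_\star:=-\partial_t^2+W''(q),\qquad a:=\int_\R (q')^2dt .
$$
Since $L_\star q'=0$, $q'>0$ and $W''(q)\to2$ at infinity, zero is the lowest eigenvalue of $L_\star$, and it is simple and isolated.

Let $\cS$ be the space of smooth functions $f(t)$ such that each $|f^{(j)}|$, $j\ge0$, is bounded by a polynomial times $q'$. Then $L_\star$ is a bijection of $\cS^\perp:=\{f\in\cS:\int fq'=0\}$. Indeed, for $f\in\cS^\perp$ a solution of $L_\star y=f$ is
$$
y(t)=q'(t)\int_0^t q'(\xi)^{-2}\Big(\int_\xi^{\infty}fq'\Big)d\xi .
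$$
The inner integral also equals $-\int_{-\infty}^\xi fq'$, so it is bounded by a polynomial times $q'(\xi)^2$. Hence $y\in\cS$, and we subtract from $y$ its component along $q'$.

To keep track of the expansion, regard $\eps,t,k,k',k'',\dots$ as independent variables, and give $k^{(j)}$ the \emph{weight} $j+1$. Let $\cP_n$ be the space of polynomials in $k,k',\dots$ which are homogeneous of weight $n$. For $N\ge1$ let $\cO_N$ be the space of finite sums of terms
\begin{equation}\label{eq:term}
\eps^n h^{-m}f(t)\,p
\end{equation}
with $n\ge N$, $m\ge0$, $f\in\cS$ and $p\in\cP_n$. Along an admissible curve, an element of $\cO_N$ is $O(\eps^Ne^{-|t|})$ in the tube. The space $\cO_N$ is preserved by $\partial_t$ and by multiplication by $q$, while $D\cO_N\subset\cO_{N+1}$ and $\cO_N\cO_{N'}\subset\cO_{N+N'}$. Since $h^{-1}=1+\eps tkh^{-1}$, each element of $\cO_N$ is congruent modulo $\cO_{N+1}$ to $\eps^NG$, where $G\in\cS\otimes\cP_N$ is its Taylor coefficient of order $N$ in $\eps$.

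\begin{lemma}\label{l:exp}
There exist $U_n\in\cS\otimes\cP_n$ and $P_n\in\cP_n$ such that
$$
U:=q+\sum_{n=2}^8\eps^nU_n,\qquad P:=\eps^3P_3+\eps^5P_5+\eps^7P_7
$$
satisfy $F(U)-Pq'\in\cO_9$. Moreover $U_2=k^2\eta(t)$ with $\eta$ odd. Along every admissible curve, $U$ is symmetric and $P_n\in X$.
\end{lemma}

\begin{proof}
We have $\mu(q)=\eps kh^{-1}q'$ and $L_\star q'=0$, so $F(q)\in\cO_2$. If $U\in q+\cO_2$ and $V\in\cO_n$, the rules above give $\mu(U)\in\cO_1$ and
$$
\mu(U+V)\equiv\mu(U)+L_\star V,\qquad F(U+V)\equiv F(U)+L_\star^2V\pmod{\cO_{n+1}}.
$$
Start from $U=q$, $P=0$, and let $n=2,\dots,8$ in turn. If $F(U)-Pq'\equiv\eps^nG_n$ modulo $\cO_{n+1}$, put
$$
P_n:=\frac1a\int_\R G_nq'\,dt,\qquad U_n:=L_\star^{-2}(P_nq'-G_n)\in\cS^\perp\otimes\cP_n .
$$
After adding $\eps^nU_n$ to $U$ and $\eps^nP_n$ to $P$, we have $F(U)-Pq'\in\cO_{n+1}$.

Now consider the two substitutions
$$
I_1:\ k^{(j)}\mapsto(-1)^jk^{(j)},\qquad\quad I_2:\ (t,k^{(j)})\mapsto(-t,-k^{(j)}).
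$$
They commute with $\Delta$, with $L_\star$ and with the projection onto $q'$. Since $F(-u)=-F(u)$, it follows by induction that $U_n$ and $P_nq'$ are, like $q$, even under $I_1$ and odd under $I_2$. So each monomial of $P_n$ has odd degree and an even total number of derivatives. Its weight is then odd, and $P_n=0$ for even $n$. Also, $\cP_2$ is spanned by $k^2$ and $k'$, so $U_2=k^2\eta$ with $\eta$ odd. Finally, along an admissible curve the two symmetries of the tube act as $I_1I_2$ and $I_2$, which gives the last statement.
\end{proof}

Let $\chi(t):=\chi_0(\sqrt\eps\,t)$, where $\chi_0\in C_c^\infty((-1,1);[0,1])$ is even and equals $1$ on $[-\frac12,\frac12]$. We define
$$
v=v_\Gamma:=\chi U+(1-\chi)\operatorname{sgn}t
$$
in the tube, and $v:=1$ above it, $v:=-1$ below it. This function is smooth and symmetric, and its derivatives in $x$ are bounded uniformly in $\eps$. In the tube, $v-U$ and all its derivatives are $O(\eps^Ne^{-|t|})$ for every $N$. We also have the exact identity
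\begin{equation}\label{eq:Fv}
F(v_\Gamma)=P\chi q'+R ,
\end{equation}
where $R$ is a finite sum of terms \eqref{eq:term} with $n\ge9$ and
\begin{equation}\label{eq:good}
p\ \text{ of weight at most } n,\qquad f\in C_c^\infty(-\eps^{-1/2},\eps^{-1/2}),\qquad |f|+|f'|\le Ce^{-|t|}.
\end{equation}
Here the list of the $n,m,p$ is fixed, and the functions $f$ depend on $\eps$ but not on $\Gamma$.

To see this, by Lemma \ref{l:exp} we only have to consider $F(v)-\chi F(U)$. It vanishes unless $\pm t\ge\frac12\eps^{-1/2}$. There $v\mp1=\chi\,(U\mp1)$, and $F(\pm1+y)$ is a polynomial without constant term in $y$ and its derivatives. So we obtain terms \eqref{eq:term} with $n\ge0$, $p\in\cP_n$, and $f,f'$ bounded by a polynomial times $q'$. In this region such a bound is $O(\eps^9e^{-|t|})$, and we factor out $\eps^9$.

\subsection{A conservation law}

Write $\mu=\mu(v)$. Since $\partial_{x_i}\mu=(-\Delta+W''(v))\partial_{x_i}v$, we have
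\begin{equation}\label{eq:div}
\operatorname{div}\Big(\partial_{x_i}v\,\nabla\mu-\mu\,\nabla\partial_{x_i}v-\tfrac12\mu^2\mathbf e_i\Big)=-F(v)\,\partial_{x_i}v,\qquad i=1,2 .
\end{equation}
These two vector fields vanish near the boundary of the tube. Their fluxes through the normal segment at $\sigma$ are the components of
$$
\Phi(\sigma):=\int\Big((D\mu)\nabla v-\mu\,D\nabla v-\tfrac12\mu^2\tau\Big)dt .
$$
Integrating \eqref{eq:div} between two normal segments, we find
\begin{equation}\label{eq:balance}
\eps\,\Phi'=-\int F(v)\,\nabla v\;h\,dt .
\end{equation}

\begin{lemma}\label{l:flux}
Along every admissible curve, $P_3=-(k''+\frac12k^3)$ and
\begin{equation}\label{eq:tang}
\Phi\cdot\tau=\eps^2k^2\Big(\frac a2+O(\eps)\Big)+O(\eps^5).
\end{equation}
\end{lemma}

\begin{proof}
Let $b:=\eps kh^{-1}v_t$. From $\nabla v=v_t\,\nu+(Dv)\tau$ we get
$$
D\nabla v=(D^2v-b)\,\tau+(Dv_t+\eps kh^{-1}Dv)\,\nu ,
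$$
and therefore
\begin{align*}
\Phi\cdot\tau&=\int\Big(\tfrac12b^2-\tfrac12(\mu-b)^2+D\mu\,Dv-\mu\,D^2v\Big)dt,\\
\Phi\cdot\nu&=\int\Big(v_t\,D\mu-\mu\,(Dv_t+\eps kh^{-1}Dv)\Big)dt .
\end{align*}
We may replace $v$ by $U$ here, at the cost of errors smaller than any power of $\eps$, together with their derivatives. Then
$$
\mu\in\eps kq'+\cO_2,\qquad Dv\in\cO_3,\qquad
\mu-b=-v_{tt}+W'(v)-D^2v\in\eps^2k^2L_\star\eta+\cO_3 .
$$
So $\int b^2=\eps^2k^2(a+O(\eps))$ and $\int(\mu-b)^2=O(\eps^4k^4+\eps^6)$, while $D\mu\,Dv-\mu D^2v\in\cO_5$. This proves \eqref{eq:tang}.

Modulo $\cO_3$, the two integrands are $\frac12\eps^2k^2(q')^2$ and $\eps^2k'(q')^2$. Hence
$$
\Phi=a\eps^2\big(\tfrac12k^2\tau+k'\nu\big)+O(\eps^3)\quad\text{in }C^1 ,
$$
and the left-hand side of \eqref{eq:balance} is $a\eps^3(k''+\frac12k^3)\nu+O(\eps^4)$. By \eqref{eq:Fv}, the right-hand side is $-a\eps^3P_3\nu+O(\eps^4)$. Letting $\eps\to0$ with $\Gamma$ fixed, we obtain the formula for $P_3$.
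\end{proof}

\subsection{Choice of the curve}

\begin{proposition}\label{p:app}
There are admissible curves $\Gamma_\eps$, with $\Gamma_\eps-\gamma=O(\eps^2)$ in every $C^j$, along which $P=O(\eps^9)$ in $C^1$. The function $v=v_{\Gamma_\eps}$ satisfies
$$
|F(v)|\le C\eps^9e^{-|t|}\quad\text{in the tube},\qquad\quad \partial_{x_2}v\ge-C\eps^3\quad\text{in }\R^2 .
$$
\end{proposition}

\begin{proof}
Take $\Gamma_\eps:=\gamma+(\eps^2\phi_1+\eps^4\phi_2)\nu_\gamma$ with $\phi_1,\phi_2\in X$. Along this curve, $P_3+\eps^2P_5+\eps^4P_7$ belongs to $X$ and is a smooth function of $(\sigma,\eps^2)$. By Lemma \ref{l:flux}, its Taylor expansion has the form
$$
\eps^2(g_1-J\phi_1)+\eps^4(g_2-J\phi_2)+O(\eps^6),
$$
where $g_1\in X$ is fixed and $g_2\in X$ depends only on $\phi_1$. Using Proposition \ref{p:J}, we choose $\phi_1:=J^{-1}g_1$ and then $\phi_2:=J^{-1}g_2$. Thus $P=O(\eps^9)$ in $C^1$, and \eqref{eq:Fv} gives the bound on $F(v)$.

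By \eqref{eq:balance} we now have $\Phi'=O(\eps^8)$. Composing the two symmetries, we see that $\eps^{-1}\Gamma_\eps$, $v$ and $\mu$ are invariant under reflection in the line $x_1=L/4$. So $\tau(\bar T/4)=\mathbf e_1$, the normal segment at $\bar T/4$ lies on this line, and $\partial_{x_1}\mu=\partial_{x_1}\partial_{x_2}v=0$ on it. Hence $\Phi(\bar T/4)=\lambda\mathbf e_1$. Since $k^2=2+O(\eps^2)$ at this point, \eqref{eq:tang} gives $\lambda=\eps^2(a+O(\eps))$. As $\Phi$ is periodic, we deduce from \eqref{eq:tang} that for every $\sigma$
\begin{equation}\label{eq:tau}
\lambda\,\tau_1=\Phi\cdot\tau+O(\eps^8)\ge-C\eps^5,\qquad\text{and so}\qquad\tau_1\ge-C\eps^3 .
\end{equation}
In the tube we have $\partial_{x_2}v=\tau_1v_t+\tau_2Dv$, where $Dv=O(\eps^3)$ and $v_t$ is bounded. Because $e^{-2|t|}\le Cq'$, we also have
\begin{equation}\label{eq:vt}
v_t\ge q'-C\eps^2e^{-|t|}\ge\tfrac12q'-C\eps^4 .
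\end{equation}
By \eqref{eq:tau} and \eqref{eq:vt}, $\partial_{x_2}v\ge-C\eps^3$ in the tube. Outside the tube $\nabla v=0$.
\end{proof}

\section{The fixed point argument}\label{s:fix}

From now on $v=v_{\Gamma_\eps}$. We work on the cylinder $\cC:=(\R/L\Z)\times\R$, and denote by $H^4_{\rm sym}$ and $L^2_{\rm sym}$ the symmetric functions in $H^4(\cC)$ and $L^2(\cC)$.

\subsection{The linearized operator}

The linearization of $F$ at $v$ is
$$
A:=F'(v)=\cL^2+W'''(v)\mu(v),\qquad \cL:=-\Delta+W''(v).
$$
The proof of the following estimate is given in Section \ref{s:lin}.

\begin{proposition}\label{p:inv}
For small $\eps$ the operator $A:H^4_{\rm sym}\to L^2_{\rm sym}$ is invertible, and its inverse has norm at most $C\eps^{-4}$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}

Write $F(v+w)=F(v)+Aw+N(w)$. Since
\begin{equation}\label{eq:Fexp}
F(u)=\Delta^2u-2W''(u)\Delta u-W'''(u)|\nabla u|^2+W'(u)W''(u),
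\end{equation}
$N(w)$ is a polynomial in $(w,\nabla w,\Delta w)$ with uniformly bounded coefficients and no terms of degree less than two. The Sobolev inequality $\|w\|_{C^2}\le C\|w\|_{H^4}$ holds on $\cC$ uniformly for $L\ge1$. Hence, in the unit ball of $H^4_{\rm sym}$,
$$
\|N(w_1)-N(w_2)\|_{L^2}\le C\big(\|w_1\|_{H^4}+\|w_2\|_{H^4}\big)\|w_1-w_2\|_{H^4}.
$$
The function $F(v)$ is supported in the tube, which has length $O(1/\eps)$ in $\cC$. So Proposition \ref{p:app} gives $\|F(v)\|_{L^2}\le C\eps^{17/2}$. By Proposition \ref{p:inv}, for a large fixed $K$ and small $\eps$, the map
$$
w\mapsto-A^{-1}\big(F(v)+N(w)\big)
$$
sends the closed ball of radius $K\eps^{9/2}$ in $H^4_{\rm sym}$ into itself, with Lipschitz constant $O(\eps^{1/2})$. Let $w$ be its fixed point, and set $u_T:=v+w$. Then $u_T$ solves \eqref{eq:CH}, is smooth by elliptic regularity, and satisfies (iii).

Since $\|w\|_{C^2}\le C\eps^{9/2}$ and $\eps=\bar T/T$, Proposition \ref{p:app} gives (iv). As $w\in H^4(\cC)$, it tends to zero uniformly when $|x_2|\to\infty$, which gives (i). Finally, $|u_T|\ge\frac12$ outside the tube and $u_T=q(t)+O(\eps^2)$ inside it. So $u_T$ has a zero on every normal segment, and all its zeros satisfy $|t|\le C\eps^2$. Since $|\eps^{-1}\Gamma_\eps-\eps^{-1}\gamma|\le C\eps$, this proves (ii). \qed

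\begin{remark}
The same proof gives $T^{-4}$ in (iv). Modulo $\cO_6$, the term $D\mu\,Dv-\mu D^2v$ in Lemma \ref{l:flux} is a multiple of the odd function $\eta q'$. So the last error in \eqref{eq:tang} is $O(\eps^6)$, and \eqref{eq:tau} improves to $\tau_1\ge\frac14k^2-C\eps^4$. By \eqref{eq:vt}, $\tau_1v_t\ge\frac18k^2q'-C\eps^4$. On the other hand $|Dv|\le C\eps^3|k|e^{-|t|}+C\eps^4\le\frac18k^2q'+C\eps^4$, and $\nabla w=O(\eps^{9/2})$.
\end{remark}

\section{Proof of the linear estimate}\label{s:lin}

In this section we use on $L^2(\cC)$ the normalized scalar product $\langle w_1,w_2\rangle:=\eps\int_\cC w_1w_2\,dx$, with norm $\|\cdot\|$. In the tube, $\eps\,dx=(1+O(\sqrt\eps))\,d\sigma\,dt$. We extend $\chi$ by zero outside the tube.

\subsection{Test functions}

\begin{lemma}\label{l:test}
Let $g\in X$ be a trigonometric polynomial on $\R/\bar T\Z$ of degree at most $1/\eps$. Then there is a smooth symmetric function $Z$, supported in the tube, such that
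$$
\|Z\|\le C\|g\|_{L^2},\qquad\quad\|AZ-\eps^4g\chi q'\|\le C\eps^5\|g\|_{H^1},
$$
with $C$ independent of $g$ and $\eps$.
\end{lemma}

\begin{proof}
Let $\psi:=-J^{-1}g$. With $\eps$ fixed, consider the curves $\Gamma^r:=\Gamma_\eps+r\eps\psi\nu$, which are admissible for small $r$. We denote the derivative at $r=0$ by a dot when $x$ is kept fixed, and by $\partial_r$ when $\sigma$ is kept fixed. Set $Z:=(v_{\Gamma^r})\dot{\ }$. The identity \eqref{eq:Fv} holds for each $\Gamma^r$, and differentiating it gives
\begin{equation}\label{eq:AZ}
AZ=(\partial_rP)\chi q'+\dot\sigma\,(\partial_\sigma P)\chi q'+\dot t\,P(\chi q')'+\dot R .
\end{equation}
To estimate these terms we count derivatives of $\psi$, using the pointwise quantities
$$
[\psi]_n:=\eps^n\sum_{j=0}^n|\partial_\sigma^j\psi| .
$$

Differentiating \eqref{eq:Fermi}, with $\partial_r\nu=-\eps\psi'\tau$, we find
$$
\dot t=-\psi,\qquad\dot\sigma=\frac{\eps^2t\,\psi'}{h\,|\partial_\sigma\Gamma_\eps|}=O([\psi]_1).
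$$
A polynomial $p$ of weight at most $n$ involves at most $n+1$ derivatives of the curve, so $\eps^n|\dot p|\le C[\psi]_{n+1}$. For $n\ge1$ the same bound holds with $\dot h=\eps\psi k-\eps t\dot k$ in place of $\dot p$. Thus every term $E$ of the form \eqref{eq:term} which satisfies \eqref{eq:good}, with $n\ge1$, obeys
$$
|\dot E|\le Ce^{-|t|}\big([\psi]_n+[\psi]_{n+1}\big).
$$
Now $v_{\Gamma^r}$ is the sum of $\chi q+(1-\chi)\operatorname{sgn}t$ and of such terms with $2\le n\le8$, while $R$ is a sum of such terms with $n\ge9$. Along $\Gamma_\eps$, both $P$ and $\partial_\sigma P$ are $O(\eps^9)$. Moreover $\eps^5\partial_rP_5=O([\psi]_6)$ and $\eps^7\partial_rP_7=O([\psi]_8)$. Finally, by Lemma \ref{l:flux} and because $\Gamma_\eps-\gamma=O(\eps^2)$,
$$
\eps^3\partial_rP_3=-\eps^4J\psi+O(\eps^2[\psi]_4)=\eps^4g+O([\psi]_6).
$$
Inserting these bounds in \eqref{eq:AZ} we obtain, for a fixed integer $M$,
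$$
|Z|\le Ce^{-|t|}\sum_{n=0}^{M}[\psi]_n,\qquad\quad
|AZ-\eps^4g\chi q'|\le Ce^{-|t|}\sum_{n=6}^{M}[\psi]_n .
$$
By the assumption on the degree, each derivative of $g$ costs at most a factor $C/\eps$ in $L^2$. So Proposition \ref{p:J} gives $\|[\psi]_n\|_{L^2}\le C\eps^n\|g\|_{H^n}\le C\|g\|_{L^2}$ for $0\le n\le M$, and
$$
\|[\psi]_n\|_{L^2}\le C\eps^n\|g\|_{H^{n-4}}\le C\eps^5\|g\|_{H^1}\qquad\text{for }6\le n\le M .
$$
Both estimates follow.
\end{proof}

\subsection{Proof of Proposition \ref{p:inv}}\label{ss:inv}

The operator $A$ is self-adjoint in $L^2_{\rm sym}$ with domain $H^4_{\rm sym}$, being a bounded symmetric perturbation of $\cL^2$. By \eqref{eq:Fexp}, $A-\Delta^2$ has order two and uniformly bounded coefficients. Hence, by interpolation, $\|w\|_{H^4}\le C(\|Aw\|_{L^2}+\|w\|_{L^2})$ uniformly in $\eps$. It is therefore enough to prove that $\|w\|\le C\eps^{-4}\|Aw\|$ on $H^4_{\rm sym}$. If this fails, then along a sequence $\eps\to0$ there are $w=w_\eps\in H^4_{\rm sym}$ with
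$$
\|w\|=1,\qquad\|Aw\|=o(\eps^4).
$$

\emph{Step (i): $w$ concentrates in the tube.} Since $\mu(v)=O(\eps)$, we have $\|\cL w\|^2=\langle Aw,w\rangle+O(\eps)\to0$. In particular $\|\nabla w\|$ is bounded. For $\zeta=\chi$ and for $\zeta=1-\chi$ we have $|\nabla\zeta|\le C\sqrt\eps$, and an integration by parts gives
\begin{equation}\label{eq:loc}
\|\nabla(\zeta w)\|^2+\langle W''(v)\zeta w,\zeta w\rangle=\langle\cL w,\zeta^2w\rangle+\|w\nabla\zeta\|^2\to0 .
\end{equation}
On the support of $1-\chi$ we have $W''(v)\ge1$. Hence $\|(1-\chi)w\|\to0$.

\medskip

\emph{Step (ii): $w$ is close to a slowly varying multiple of $q'$.} Regard $y:=\chi w$ as a function of $(\sigma,t)\in(\R/\bar T\Z)\times\R$. In the tube, $D=(1+o(1))\eps\partial_\sigma$ and $W''(v)=W''(q)+o(1)$ uniformly. So Step (i) and \eqref{eq:loc} with $\zeta=\chi$ give
$$
\iint y^2\,d\sigma\,dt\to1,\qquad\iint\big(\eps^2y_\sigma^2+y\,L_\star y\big)\,d\sigma\,dt\to0 .
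$$
Write $y=\phi(\sigma)q'(t)+y^\perp$, where $\phi:=a^{-1}\int yq'\,dt$. By the spectral gap of $L_\star$, we have $\int yL_\star y\,dt\ge C^{-1}\int(y^\perp)^2dt$ for each $\sigma$. It follows that $y^\perp\to0$ in $L^2$, and that
$$
a\|\phi\|_{L^2}^2\to1,\qquad\eps\|\phi\|_{H^1}\to0 .
$$

\emph{Step (iii): duality.} Let $g$ be the Fourier series of $\phi$ truncated at degree $1/\eps$. Since $w$ is symmetric, $g\in X$. Moreover $g$ is bounded in $L^2$, $\eps\|g\|_{H^1}\to0$, and $\|\phi-g\|_{L^2}\le C\eps\|\phi\|_{H^1}\to0$. With $Z$ as in Lemma \ref{l:test}, we obtain
$$
\eps^{-4}\langle Aw,Z\rangle=\eps^{-4}\langle w,AZ\rangle=\langle w,g\chi q'\rangle+O(\eps\|g\|_{H^1})=a\int_0^{\bar T}\phi\,g\,d\sigma+o(1)\to1 .
$$
But the left-hand side tends to zero, because $\|Aw\|=o(\eps^4)$ and $\|Z\|\le C$. This contradiction proves Proposition \ref{p:inv}, and completes the proof of Theorem \ref{t:main}. \qed

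\end{document}
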